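\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Rmin}{R_{\text{min}}}
\newcommand{\Rmax}{R_{\text{max}}}
\newcommand{\RA}{R_{\text{A}}}
\newcommand{\RB}{R_{\text{B}}}

\begin{document}

\title{Three intrinsic quantities determine a shadow in Kerr spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much of a shadow must be measured to fix the parameters of a Kerr spacetime. The maximum and minimum of the curvature radius, proposed for this purpose by Wei, Liu, and Mann, are shown to be insufficient even when the mass is known. We then prove that two distinct Kerr shadow boundaries with a common symmetry axis meet in at most six points, apart from the straight segment of an extremal shadow. As a consequence, the length of a closed noncircular boundary and two harmonics of its curvature radius uniquely determine the mass, the spin, and the inclination angle, among black holes and naked singularities alike. These three integrals are independent of the location and orientation of the shadow, and their number cannot be reduced. For nonextremal black holes the inversion is stable under small errors in the contour. For the open arc cast by a naked singularity, the parameters are determined by the chord, the sagitta, and the total curvature.
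\end{abstract}

\maketitle

{\emph{Introduction}.}---The Event Horizon Telescope has imaged the compact objects in M87 and at the center of our galaxy on the scale of their horizons~\cite{EHT}. Sharper images are expected to contain a sequence of photon rings converging to the boundary of the shadow~\cite{Johnson}. In a Kerr spacetime this curve depends only on the mass $M$, the spin $a$, and the inclination angle $\theta_0$ of a distant observer~\cite{Bardeen,Chandrasekhar}. It is therefore important to know which of its features determine these parameters.

Many observables have been proposed, including a radius and a distortion~\cite{HiokiMaeda}, and Legendre or Fourier coefficients of the contour~\cite{Abdujabbarov,HiokiMiyamoto,Pantsialei}. Wei, Liu, and Mann~\cite{WLM} introduced the boundary length $\lambda_{\text{s}}$ and the local curvature radius $R$. They concluded that for known $M$ the extreme values $(\Rmin,\Rmax)$ fix $(a,\theta_0)$, and other pairs were considered in Ref.~\cite{WZLM}. The evidence that such observables have a unique inverse comes from contour plots and numerical sampling.

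Analytic results are available when a continuum of data is given. Mars, Paganini, and Oancea~\cite{Mars} excluded continuous degeneracies of Kerr--Newman shadows seen off the axis. Recently Hioki~\cite{Hioki} proved that, if $M$ is known and $0<a<M$, any segment of a noncircular boundary determines $(a,\theta_0)$, whatever its position and orientation. That the full shape also fixes the mass was noted in Ref.~\cite{Johnson}.

Here we prove global uniqueness from only three numbers, with the mass unknown and with no upper bound on the spin. We first show that the pair $(\Rmin,\Rmax)$ is in fact degenerate, and we repair it. We then obtain a sharp bound on the number of intersections of two shadows, from which the uniqueness results follow. For closed shadows the three numbers are contour integrals. This answers the question raised in Ref.~\cite{WLM} of how to use integral characteristics with a controlled error.

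{\emph{Set up}.}---We place the observer at infinity. Lengths on the screen may be given in any unit, so an angular measurement yields $M$ divided by the distance. For $a=0$ or $\theta_0=0$ the shadow is a circle and carries only one number. Excluding this case, we take $a>0$ and $0<\theta_0\le\pi/2$ by symmetry, and use the equivalent parameters
\begin{equation}
 u=a^2\cos^2\theta_0\ge0,\qquad b=a\sin\theta_0>0 .
\end{equation}
The spherical photon orbit of radius $r$ appears at the celestial coordinates~\cite{Bardeen,Chandrasekhar}
\begin{eqnarray}
 \alpha&=&-\xi\csc\theta_0,\quad \beta^2=\eta+u-\xi^2\cot^2\theta_0,\nonumber\\
 \xi&=&\frac{(3M-r)r^2-a^2(M+r)}{a(r-M)},\label{bardeen}\\
 \eta&=&\frac{r^3[4a^2M-r(3M-r)^2]}{a^2(r-M)^2}.\nonumber
\end{eqnarray}
We shall need $t=u/r^2$ and the polynomials
\begin{eqnarray}
 U&=&(r-M)^3+M(M^2-a^2),\nonumber\\
 S&=&r^3-3Mr^2+ur+Mu,\\
 W&=&3r^4-6ur^2-u^2.\nonumber
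\end{eqnarray}
An orbit with $r>M$ is unstable when $U>0$. Accordingly, the shadow boundary $\Gamma$ is the part of the curve (\ref{bardeen}) with $\beta^2\ge0$ and $r>r_*$, where $r_*=M$ for $a\le M$ and
\begin{equation}
 r_*=M+[M(a^2-M^2)]^{1/3}\quad\text{for } a>M .
\end{equation}
We consider only parameters for which $\beta^2>0$ somewhere on $\Gamma$. As in Ref.~\cite{WLM}, we do not use the additional dark spot of a naked singularity~\cite{HiokiMaeda}. For $a=M$ and $\sin\theta_0>\sqrt3-1$ a straight segment closes $\Gamma$, and the resulting shadow is the limit of the nonextremal ones~\cite{Bardeen,Gralla}. We include this segment in contour integrals, but not in $\Gamma$.

With $\Delta=r^2-2Mr+a^2$, Eq.~(\ref{bardeen}) is equivalent to
\begin{eqnarray}
 b(\alpha+b)&=&\frac{2r\Delta}{r-M}-r^2-u,\nonumber\\
 (\alpha+b)^2+\beta^2&=&\frac{4r^2\Delta}{(r-M)^2}.\label{carter}
\end{eqnarray}
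Our main tool is the change of parameter
\begin{equation}
 v=\frac{2Mb}{r-M},\qquad c=b+v .
\end{equation}
Equation (\ref{carter}) gives $\alpha-c=S/[b(r-M)]$ and $(\alpha-c)^2+\beta^2=n$, where
\begin{equation}
 n=\frac{4Mr(r^2-u)}{(r-M)^2}=\cA v^2+\cB v+\cC+\frac{\cD}{v},\label{n}
\end{equation}
with the coefficients
\begin{eqnarray}
 &&\cA=\frac{M^2-u}{b^2},\qquad \cB=2\cA b+\frac{4M^2}{b},\nonumber\\
 &&\cC=12M^2,\qquad \cD=8M^2b .\label{coef}
\end{eqnarray}
These determine $(M,u,b)$. Since $u\ge0$, they obey
\begin{equation}
 \cA\le M^2/b^2,\qquad \cB\ge6\cA b .\label{ineq}
\end{equation}
Moreover $n'\equiv dn/dv=-2S/[b(r-M)]$, so that
\begin{equation}
 \alpha=c-\tfrac12n',\qquad \beta^2=n-\tfrac14n'^2 .\label{env}
\end{equation}
Thus $\Gamma$ is the envelope of the circles with centers $(c,0)$ and radii $\sqrt n$. The angle $\psi$ between its outward normal and the $\alpha$ axis satisfies
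\begin{equation}
 \cos\psi=-(\sqrt n)'=\frac{S}{2b\sqrt{Mr(r^2-u)}} .\label{psi}
\end{equation}
A further differentiation yields
\begin{equation}
 n''-2=\frac{2U}{Mb^2},\qquad 2nn''-n'^2=\frac{4W}{b^2}.\label{second}
\end{equation}

We draw three consequences. First, $\partial_v\alpha=-U/(Mb^2)<0$ and $\partial_v^2\alpha=3\cD/v^4>0$. So for $r>r_*$ the center $c$ is a decreasing convex function of $\alpha$, and $\beta^2=F(\alpha)$ is an analytic function with
\begin{equation}
 F'=2(c-\alpha),\qquad F''<-2,\qquad F'''>0 .\label{F}
\end{equation}
In particular the set $F\ge0$ is an interval and $\Gamma$ is convex.

Second, Eqs.~(\ref{env}) and (\ref{second}) give
\begin{equation}
 b^2\beta^2=W-nU/M .\label{WU}
\end{equation}
On $\Gamma$ we have $n\ge\beta^2\ge0$, hence $W\ge0$, which means $t\le2\sqrt3-3$. Using $r^3/(r-M)^2\ge27M/4$ we obtain
\begin{equation}
 n\ge27M^2(1-t)>12M^2=\cC .\label{nC}
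\end{equation}
Then Eq.~(\ref{WU}) shows that $W>0$ on $\Gamma$. For $a>M$ the bound (\ref{nC}) also holds at the endpoints $r=r_*$ of an open arc, where $W=b^2\beta^2$.

Third, the curvature radius of the curve $\beta^2=F(\alpha)$ is
\begin{equation}
 R=\frac{(F+F'^2/4)^{3/2}}{F'^2/4-FF''/2}=\frac{n^{3/2}U}{MW}.\label{R}
\end{equation}
This is the formula of Ref.~\cite{WLM}, with the misprinted term $a^2M^2$ read as $a^2M$.

{\emph{Curvature radius}.}---In this section the mass is known. We set $M=1$, take $a<1$, and write $\epsilon=1-a^2$. Let A and B be the left (direct) and right (retrograde) points of $\Gamma$ on the $\alpha$ axis, and let T be its top point.

At A and B we have $R=\sqrt n=|F'|/2$. The function $F'$ is strictly convex and has zero integral between these points. The sum of its end values is therefore positive, that is, $\RA>\RB$. At T the numerator of the first expression in Eq.~(\ref{R}) is stationary, while its denominator has the derivative $-FF'''/2<0$. So $R$ increases with $\alpha$, and hence with $r$, at T.

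With $P=3-6t-t^2$, Eq.~(\ref{R}) gives
\begin{eqnarray}
 \frac r3\,\partial_r\ln R&=&\kappa(t)-\frac{r\epsilon}{(r-1)U},\label{dR}\\
 \kappa(t)&=&\frac{(1+t)(1-6t+t^2)}{2(1-t)P}.\nonumber
\end{eqnarray}
Since $0<P\le3(1-t)$,
\begin{equation}
 \kappa'=\frac1{(1-t)^2}-\frac{4(3+2t-t^2)}{P^2}<0 .
\end{equation}
The right side of Eq.~(\ref{dR}) thus has a positive $r$ derivative. It follows that $R$ falls from $\Rmax=\RA$ to a single nondegenerate minimum between A and T, and then rises to $\RB$. The first variation of $\Rmin$ can be computed at fixed $r$, from
\begin{equation}
 \partial_\epsilon\ln R\,\big|_{u}=\frac1U,\qquad
 \partial_u\ln R\,\big|_{\epsilon}=\frac{3+10t-t^2}{2r^2(1-t)P}.\label{par}
\end{equation}

Our first result is the following.

(I) \emph{For known mass and $0<a<M$, the pair $(\Rmin,\Rmax)$ does not always determine $(a,\theta_0)$. The pair $(\Rmin,\RB)$ does.}

To prove the first statement we compare two families. For $\theta_0=\pi/2$, Eqs.~(\ref{psi}), (\ref{R}), and (\ref{dR}) give
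\begin{eqnarray}
 \Rmin&=&\frac{16\rho^{3/2}}{5\rho+1},\qquad 1-a^2=\frac{(\rho-1)^4}{5\rho+1},\nonumber\\
 \Rmax&=&\frac{2r_{\text{A}}^{3/2}}{r_{\text{A}}-1},\qquad 2a=\sqrt{r_{\text{A}}}\,(3-r_{\text{A}}),\label{fam1}
\end{eqnarray}
with $\rho,r_{\text{A}}\in(1,3)$. Here $\Rmin$ decreases and $\Rmax$ increases with $a$.

The second family has $a=1$ and $0<\sin\theta_0<\sqrt3-1$. With $\sigma=\sqrt{2-2\sin\theta_0}$, Eq.~(\ref{carter}) places A at $r=\sigma+\sigma^2/2>1$. The preceding analysis therefore extends continuously to this family. The minimum lies at the zero $t=3-2\sqrt2$ of $\kappa$, and we find
\begin{eqnarray}
 \Rmin&=&2(1+\sqrt2)\sqrt{\cos\theta_0},\nonumber\\
 \Rmax&=&\frac{2\sigma^2(\sigma+2)}{\sigma^2+2\sigma-2}.\label{fam2}
\end{eqnarray}

\begin{table}
\caption{Values of Eqs.~(\ref{fam1}) and (\ref{fam2}). The first two rows have $r_{\text{A}}=1.69$ and $1.44$ exactly, and their bounds follow from $\rho>2.35$ and $\rho<2.1$. The last two rows have $\sigma=1$ and $0.88$.}\label{tab}
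\begin{ruledtabular}
\begin{tabular}{llll}
$a$&$\sin\theta_0$&$\Rmin$&$\Rmax$\\ \hline
0.8515&1&$>4.52$&$6.368\ldots$\\
0.936&1&$<4.24$&$7.854\ldots$\\
1&0.5&$4.493\ldots$&$6$\\
1&0.6128&$4.292\ldots$&$8.346\ldots$
\end{tabular}
\end{ruledtabular}
\end{table}

Let $\sigma$ run from $1$ to $0.88$. By Table~\ref{tab}, each of these black holes has a unique equatorial partner with the same $\Rmin$. The partner varies continuously, with $0.8515<a<0.936$ and $6.36<\Rmax<7.86$. Meanwhile $\Rmax$ of the second family passes from $6$ to more than $8.34$, so the two values of $\Rmax$ agree somewhere. The inequalities are strict and the range of $\sigma$ is compact. The argument therefore still applies when the second family is given any fixed spin slightly below $1$. We conclude that a nonextremal black hole seen at $30^\circ<\theta_0<38^\circ$ can have exactly the same $(\Rmin,\Rmax)$ as a more slowly rotating one seen edge on.

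For the second statement we use $(u,b)$ as independent variables, so that $\epsilon=1-u-b^2$. By Eq.~(\ref{psi}), B is fixed by $w\equiv S/(2\sqrt{r^3-ur})=b$. There $S>0$, so $\partial_uw>0$, $\partial_rn>0$, $\partial_un<0$, and
\begin{equation}
 \partial_rw=\frac{(r-1)W}{4(r^3-ur)^{3/2}}>0 .
\end{equation}
Hence $\RB=\sqrt n$ increases with $b$ and decreases with $u$.

By Eq.~(\ref{par}), $\Rmin$ decreases with $b$. We now show that it also decreases with $u$. At the minimum $0<\kappa\le1/6$, which requires $t<3-2\sqrt2<1/5$. The minimum lies to the left of T, so $S<0$, that is, $r<(3-t)/(1+t)$. Then $\epsilon/U=\kappa(r-1)/r<1/9$, and
\begin{equation}
 \frac U{r^2}<\frac{9(r-1)^3}{8r^2}<\frac{9(1-t)^3}{(1+t)(3-t)^2}\le\frac{(1-t)^2}{1+t}.
\end{equation}
The ratio of the second derivative in Eq.~(\ref{par}) to the first is thus less than
\begin{equation}
 \frac{(1-t)(3+10t-t^2)}{2(1+t)P}=1-\frac{3-13t-3t^2-3t^3}{2(1+t)P},
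\end{equation}
which is below $1$ for $t<1/5$, as required. Two distinct black holes with equal $\Rmin$ can therefore be labeled so that $u_1<u_2$ and $b_1>b_2$. Then $\RB(u_1,b_1)>\RB(u_1,b_2)>\RB(u_2,b_2)$, which completes the proof of (I).

{\emph{Intersection of shadows}.}---From now on the mass is unknown and the spin is unrestricted. Consider two boundaries $\Gamma_1$ and $\Gamma_2$ with the same symmetry axis. Each may be shifted along this axis or reflected by $\alpha\to-\alpha$. Their common points correspond to the zeros of $G=F_2-F_1$ at which $F_1\ge0$.

(II) \emph{If $G$ has four such zeros, counted with multiplicity, then the two curves coincide and have the same $(M,a,\theta_0)$. In particular, distinct curves share at most six points.}

If the curves face in opposite directions, Eq.~(\ref{F}) shows that $G'''$ never vanishes, so $G$ has at most three zeros. We may thus assume that neither is reflected, and we compare their families of circles.

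After the shifts, $n_i$ is given by Eq.~(\ref{n}) with $v=c-s_i$ for some constants $s_i$. Label the curves so that $d=s_2-s_1\ge0$, and put $x=c-s_2$. We regard $E=n_2-n_1$ as a function on the whole half line $x>0$,
\begin{equation}
 E=kx^2+px+q+\frac{\cD_2}{x}-\frac{\cD_1}{x+d},\label{E}
\end{equation}
where
\begin{eqnarray}
 k&=&\cA_2-\cA_1,\qquad p=\cB_2-\cB_1-2\cA_1d,\nonumber\\
 q&=&\cC_2-\cC_1-\cB_1d-\cA_1d^2 .\label{kpq}
\end{eqnarray}
The function $x^4E'''=6\cD_1x^4/(x+d)^4-6\cD_2$ has a positive derivative if $d>0$ and is constant if $d=0$. By Rolle's theorem, $E'$ has at most three zeros unless $E$ is constant. Here and below, zeros are counted with multiplicity. The key step is the following lemma.

\emph{Suppose that $E'$ has zeros $\gamma_1\le\gamma_2\le\gamma_3$ with}
\begin{equation}
 E(\gamma_1)E(\gamma_2)\le0,\qquad E(\gamma_2)E(\gamma_3)\le0,\label{alt}
\end{equation}
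\emph{and that $n_i>\cC_i$ at $x=\gamma_2$ for $i=1,2$. Then $E\equiv0$.}

Since $E'$ has three zeros, $E'''$ has one. If $d=0$ this forces $\cD_1=\cD_2$. Then $E'$ has degree at most one and must vanish identically, and Eq.~(\ref{alt}) gives $E\equiv0$.

It remains to exclude $d>0$. In this case the $\gamma_j$ are all the zeros of $E'$, and $E''$ has exactly two zeros, both in $[\gamma_1,\gamma_3]$. Starting from $E(0^+)=+\infty$, the function $E$ decreases up to $\gamma_1$, increases up to $\gamma_2$, and decreases up to $\gamma_3$. After that it is increasing and convex, so it tends to $+\infty$. Equation (\ref{alt}) now gives $E(\gamma_2)\ge0$ and $E(\gamma_1),E(\gamma_3)\le0$. Hence $E$ has zeros
\begin{equation}
 0<x_1\le\gamma_1\le x_2\le\gamma_2\le x_3\le\gamma_3\le x_4 .
\end{equation}
If several $x_j$ coincide, so do the $\gamma_j$ between them, and the zero has the corresponding multiplicity. Therefore
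\begin{equation}
 x(x+d)E=k\prod_{j=1}^4(x-x_j).\label{quartic}
\end{equation}
Setting $x=0$ and $x=-d$, we get
\begin{equation}
 d\,\cD_2=k\prod_jx_j,\qquad d\,\cD_1=k\prod_j(x_j+d),
\end{equation}
so $k>0$ and $\cD_1>\cD_2$. Let $e_1=\sum_jx_j$, $e_2=\sum_{i<j}x_ix_j$, and $V=\gamma_2+d$. The coefficients of $x^3$ and $x^2$ in Eq.~(\ref{quartic}) give
\begin{eqnarray}
 p&=&-k(e_1+d)<0,\label{pneg}\\
 q&=&k(e_2+e_1d+d^2)>k(x_3+d)(x_4+d)\nonumber\\
  &=&\frac{d\,\cD_1}{(x_1+d)(x_2+d)}\ge\frac{d\,\cD_1}{V^2}.
\end{eqnarray}
If $\cA_1\ge0$, Eq.~(\ref{kpq}) then yields
\begin{equation}
 \cC_2-\cC_1>\cB_1d>0 .\label{C1}
\end{equation}
If $\cA_1<0$, we use $d<V$ to obtain instead
\begin{eqnarray}
 \cC_2-\cC_1&>&d\left(\cA_1V+\cB_1+\cD_1/V^2\right)\nonumber\\
 &=&\frac dV\left(n_1|_{v=V}-\cC_1\right)>0 .
\end{eqnarray}
In both cases $M_2>M_1$, and $\cD_2<\cD_1$ then implies $b_2<b_1$. On the other hand, the Kerr relations (\ref{coef}) give
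\begin{eqnarray}
 p&=&2kb_2+(b_1-b_2)\left[\frac{4M_1^2}{b_1b_2}-2\cA_1\right]\nonumber\\
 &&+\left[\frac{\cC_2-\cC_1}{3b_2}-2\cA_1d\right].
\end{eqnarray}
The first bracket is positive by Eq.~(\ref{ineq}). The second is clearly positive if $\cA_1<0$, and it is positive by Eqs.~(\ref{C1}) and (\ref{ineq}) if $\cA_1\ge0$. So $p>0$, contradicting Eq.~(\ref{pneg}). This proves the lemma.

We return to (II). Equations (\ref{env}) and (\ref{F}) give
\begin{equation}
 G'=2[c_2(\alpha)-c_1(\alpha)],\quad E'=2[\alpha_1(c)-\alpha_2(c)].\label{dual}
\end{equation}
The functions $c_i(\alpha)$ and $\alpha_i(c)$ are mutually inverse and have nonzero derivatives. Each zero of $G'$ thus gives a zero of $E'$ of the same multiplicity. At such a point $E=G$, because $n_i=F_i+(\alpha-c)^2$.

Four zeros of $G$ are interlaced by three zeros $\zeta_1\le\zeta_2\le\zeta_3$ of $G'$. Either $G'$ has no other zero, or $E$ and $G$ are constant. So $G$ is monotonic on each of $[\zeta_1,\zeta_2]$ and $[\zeta_2,\zeta_3]$, and it vanishes somewhere in each. This gives Eq.~(\ref{alt}). By concavity $F_i(\zeta_2)\ge0$, so Eq.~(\ref{nC}) supplies the last hypothesis of the lemma. Hence $E\equiv0$. The poles and the coefficients (\ref{coef}) then agree, and (II) follows.

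Once the symmetry axis is known, \emph{any} four points on one half of $\Gamma$ therefore determine $(M,a,\theta_0)$. Three points are not enough in general, since the four parameters $(M,u,b,s)$ cannot be mapped continuously and injectively to three values of $F$. So the bound of six points is attained.

{\emph{Black hole shadow}.}---For $a<M$, result (II) gives at once a mass-independent version of the curvature method. Suppose that two shadows have the same $\RA$, $\RB$, and width AB, and superpose their points A and B. Since $|F'|=2R$ there, $G$ has two double zeros. Thus \emph{the two local maxima of $R$ and the distance between the points where they occur determine $(M,a,\theta_0)$}. Likewise the width, the height, and the horizontal distance from T to B suffice, since they give simple zeros at A and B and a double zero at T.

Such local quantities are sensitive to finite resolution, so we turn to integrals. For a closed boundary with length parameter $\lambda$, define
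\begin{equation}
 I_m=\oint e^{im\psi}d\lambda=(1-m^2)\int_0^{2\pi}h\,e^{im\psi}d\psi .\label{I}
\end{equation}
Here $h(\psi)$ is the support function, the maximum of $\alpha\cos\psi+\beta\sin\psi$ over the shadow. It was applied to photon rings in Ref.~\cite{Gralla}. The second form follows from the classical relation $d\lambda=(h+\partial_\psi^2h)d\psi$, which holds for any convex curve in the sense of distributions~\cite{Groemer}. The $I_m$ are the harmonics of $R(\psi)$, with $I_0=\lambda_{\text{s}}$ and $I_1=0$. Their moduli are invariant under all rigid motions and reflections, so no knowledge of the axis is needed. Our main result is the following.

(III) \emph{Two closed noncircular Kerr shadows with the same $(\lambda_{\text{s}},|I_2|,|I_3|)$ have the same $(M,a,\theta_0)$. This holds for all spins, including $a\ge M$.}

Place both shadows on one symmetry axis, so that the $I_m$ are real. We have $h=\sqrt n+c\cos\psi$, and Eq.~(\ref{psi}) gives $dh/d\cos\psi=c$. Since $(\sqrt n)''=W/(b^2n^{3/2})>0$, the center $c$ decreases with $\cos\psi$. Integration by parts then shows that
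\begin{equation}
 I_2=-6\int_0^\pi c\,\cos\psi\,\sin^2\psi\,d\psi>0 .
\end{equation}
So the two values of $I_2$ agree. A reflection $\alpha\to-\alpha$ reverses $I_3$ and preserves $I_0$ and $I_2$, so we can make the values of $I_3$ agree too. Finally, a shift adds a multiple of $\cos\psi$ to $h$. We can therefore arrange that $g=h_2-h_1$ obeys
\begin{equation}
 \int_0^\pi g\cos m\psi\,d\psi=0,\qquad m=0,1,2,3 .\label{mom}
\end{equation}

Suppose $g\not\equiv0$. By the classical Sturm--Hurwitz argument, $g$ changes sign at least four times in $(0,\pi)$. Indeed, otherwise a polynomial in $\cos\psi$ of degree at most three would have the same signs as $g$, contradicting Eq.~(\ref{mom}). Choose five increasing angles at which $g$ is nonzero with alternating signs. If a shadow is extremal, lower its spin slightly, which preserves these five signs.

For each angle, take the point at which the shadow with the larger $h$ touches its support line. This point lies outside the other shadow and on the upper boundary of the convex hull of the two. The five points thus have decreasing abscissas. At these abscissas the continuous function $\sqrt{F_2}-\sqrt{F_1}$ alternates in sign, where each root is extended by zero outside its shadow. The two open intervals $F_i>0$ must overlap, since otherwise there would be only one change of sign. Their union is then an interval, so the four intermediate zeros all have $F_1=F_2>0$. This contradicts (II). Hence $g\equiv0$, the shadows coincide, and (II) gives the equality of the parameters. This proves (III).

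No two continuous observables could do the same, because an open subset of $\mathbb R^3$ admits no continuous injection into $\mathbb R^2$. Note also that $I_3\ne0$. Otherwise the proof would make a shadow coincide with its own reversed copy, which $F'''>0$ forbids.

We next show that the inversion is stable for $a<M$. There $h$ depends smoothly on $(M,u,b)$, because $(\sqrt n)''>0$. Let a dot denote a first-order variation that leaves $I_0$, $I_2$, and $I_3$ unchanged. Choose the shift $\dot s$ so that $\dot h$ satisfies Eq.~(\ref{mom}). Since $\sqrt n+c\cos\psi$ is stationary in $c$, we have $\dot h=\dot n/(2\sqrt n)$, with $\dot n$ taken at fixed $c$. Hence the polynomial
\begin{eqnarray}
 v^2\dot n&=&\dot\cA v^4+(\dot\cB-2\cA\dot s)v^3+(\dot\cC-\cB\dot s)v^2\nonumber\\
 &&+\dot\cD v+\cD\dot s
\end{eqnarray}
either vanishes identically or has four positive roots. In the latter case its coefficients alternate strictly, and we may take $\dot s>0$. Then $\dot\cA>0$, $\dot\cB<2\cA\dot s$, $\dot\cC>\cB\dot s>0$, and $\dot\cD<0$. The last two imply $\dot b<0$. But Eqs.~(\ref{coef}) and (\ref{ineq}) give
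\begin{equation}
 \dot\cB=2b\dot\cA+\Big(2\cA-\frac{4M^2}{b^2}\Big)\dot b+\frac{\dot\cC}{3b}>2\cA\dot s ,
\end{equation}
a contradiction. So all the coefficients vanish, and $\dot M=\dot u=\dot b=0$.

The map $(M,u,b)\mapsto(\lambda_{\text{s}},|I_2|,|I_3|)$ is therefore injective with a nowhere vanishing Jacobian. Restricted to any compact set of parameters with $b>0$ and $a<M$, it has a Lipschitz inverse. Now let a measured contour lie within Hausdorff distance $\ell$ of the true one. The support function of its convex hull is in error by at most $\ell$. By Eq.~(\ref{I}), the three integrals computed from this hull are in error by at most $2\pi\ell$, $6\pi\ell$, and $16\pi\ell$. The best fit within the compact set thus recovers $(M,u,b)$ with an error $O(\ell)$, and no derivative of the contour has to be resolved.

{\emph{Naked singularity shadow}.}---For $a>M$ we have $U(r_*)=0$. By Eq.~(\ref{WU}), the boundary is an open arc precisely when
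\begin{equation}
 u<(2\sqrt3-3)\,r_*^2 .\label{open}
\end{equation}
Equation (\ref{R}) then shows that $R=0$ at its endpoints. The minimum of $R$, left uncomputed in Ref.~\cite{WLM}, thus carries no information. We use instead the quantity $\delta=(2\pi)^{-1}\int d\lambda/R$ introduced there. Since $d\lambda=R\,d\psi$, the normal angle at the upper endpoint is $\pi\delta$, and Eq.~(\ref{psi}) gives
\begin{equation}
 \delta=\frac1\pi\arccos\frac{S(r_*)}{2b\sqrt{Mr_*(r_*^2-u)}}\in(0,1).
\end{equation}
Let the chord be the distance between the endpoints, and the sagitta the distance from B to the line joining them.

(IV) \emph{The chord, the sagitta, and $\delta$ of an open arc determine $(M,a,\theta_0)$.}

If two arcs share these quantities, we can superpose their endpoints and their points B. At the upper endpoint they then have the same $c=\alpha-\beta\cot\pi\delta$, the same $n=\beta^2/\sin^2\pi\delta$, and the same $n'=2(c-\alpha)$. Both also have $n''=2$ there, by Eq.~(\ref{second}). So $E=E'=E''=0$ at the corresponding point $x=\gamma$. Next, $G$ vanishes at the endpoint and at B, so $G'$ has a zero strictly between them. By Eq.~(\ref{dual}), $E'$ has a further zero $\gamma_1<\gamma$. In view of Eq.~(\ref{nC}), the lemma applies with $\gamma_2=\gamma_3=\gamma$. Hence $E\equiv0$, which proves (IV).

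{\emph{Topology}.}---In Ref.~\cite{WLM} the quantity $\delta$ was proposed as a way to distinguish black holes from naked singularities. A value $\delta<1$ does imply $a>M$. However, a naked singularity with $a\lesssim1.18M$ can cast a closed shadow~\cite{Nguyen}, for which Eq.~(\ref{open}) fails and $\delta=1$. Our results cover this case as well. One applies (III) when $\delta=1$ and (IV) when $\delta<1$. Either way three numbers fix $a/M$, and so decide whether the Kerr spacetime has a horizon.

{\emph{Summary}.}---We have written the Kerr shadow boundary as an envelope of circles whose squared radius is a simple rational function of the center. This form yields a sharp bound of six on the number of common points of two coaxial boundaries. It follows that the mass, the spin, and the inclination angle are uniquely fixed by $(\lambda_{\text{s}},|I_2|,|I_3|)$ for a closed noncircular shadow, and by the chord, the sagitta, and $\delta$ for an open one. The pair $(\Rmin,\Rmax)$ is degenerate even for known mass, and in that setting the degeneracy is removed by replacing $\Rmax$ with the other local maximum $\RB$.

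These results concern the exact boundary seen from infinity, and $\theta_0$ is determined only up to $\theta_0\to\pi-\theta_0$. The constant in the error estimate is not uniform as $a\sin\theta_0\to0$, where the shadow becomes a circle. Distinct shadows can also be too close to separate at a realistic resolution~\cite{Farah}. It would be worthwhile to find how accurately $I_2$ and $I_3$ can be extracted from photon rings of finite order.

\end{document}
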